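\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\G{{\mathcal G}}
\def\rH{{\mathrm H}}
\def\rI{{\mathrm I}}
\def\rK{{\mathrm K}}
\def\KK{\boldsymbol{K}}
\def\oo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\def\ra{\rightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}
\title[Universal spaces over arbitrary fields]
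{Universal spaces for unramified cohomology over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit universal spaces for unramified cohomology of algebraic varieties over an arbitrary field. Over algebraically closed fields, we also determine which classes of degree at least two are induced from representations of finite groups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $\ell$ and put $N=\ell^n$. Every class in the singular cohomology of a CW-complex, with coefficients in $\Z/N$, is pulled back from an Eilenberg--MacLane space. In birational geometry one can ask for a similar supply of model spaces for unramified cohomology
$$
\rH^i_{nr}(K/k)\subset \rH^i(K,\mu_N^{\otimes i}),
$$
where $K=k(X)$ is a function field over a field $k$ of characteristic $\ne\ell$ \cite{bog-stable}, \cite{cto}. We say that a class $\alpha\in\rH^i(K,\mu_N^{\otimes i})$ is {\em induced from} a variety $Y$ if there exist
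\begin{itemize}
\item a smooth dense open subset $Y^\circ\subset Y$,
\item a class $\theta\in\rH^i_{et}(Y^\circ,\mu_N^{\otimes i})$ whose generic value is in $\rH^i_{nr}(k(Y)/k)$,
\item a rational map $X\dashrightarrow Y^\circ$, not necessarily dominant, which pulls $\theta$ back to $\alpha$.
\end{itemize}

Bogomolov and Tschinkel \cite{bt} proved that for $k=\bar{\F}_p$ every unramified class of degree $\ge 2$ is induced from the quotient of a product of projective spaces by a finite abelian $\ell$-group. They noted that this fails over $\bar{\Q}$, because of bad reduction. They asked what should replace their spaces in that case, and whether a smaller class of spaces is already universal. Here we answer both questions.

For $\lambda\in k^\times$ consider the varieties
$$
\begin{array}{lll}
Z_\lambda:\quad & y_1\cdots y_N=s^N-1,\quad & z_1\cdots z_N=s^N-\lambda,\\[2pt]
C_\lambda: & y^N=s^N-1, & z^N=s^N-\lambda,
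\end{array}
$$
where all coordinates are nonzero, and where the $z$-variables and the second equation are omitted if $\lambda=1$. The variety $Z_\lambda$ is rational, and the curve $C_\lambda$ is its diagonal. The group $\mu_N^3$ acts on both, by scaling $s$, the $y$-variables, and the $z$-variables. This action commutes with that of $\Z/N$ on $Z_\lambda$, which permutes the indices cyclically. Our main theorem is the following.

\begin{thmA}
Let $k$ be any algebraically closed field of characteristic $\ne\ell$, let $K=k(X)$, and let $\alpha\in\rH^i_{nr}(K/k)$, with $i\ge 2$. Then there exist $\lambda_1,\ldots,\lambda_m\in k^\times$ such that $\alpha$ is induced from the unirational variety
$$
(Z_{\lambda_1}\times\cdots\times Z_{\lambda_m})/A,
$$
where $A$ is a finite abelian group killed by $N$, acting on each factor through $\mu_N^3\times\Z/N$. The inducing class is a sum of cup-products of characters of $A$. With $C_\lambda$ in place of $Z_\lambda$, the same holds for all $i\ge 1$.

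If $k=\bar{\Q}$, all $\lambda_j$ can be taken equal to one positive integer, depending on $\alpha$. If $k=\bar{\F}_p$, they can all be taken equal to any prescribed $\lambda\neq 0,1$, and also to $1$ if $\ell$ is odd.
\end{thmA}

For instance, every unramified class modulo $2$ on a complex variety is induced from a quotient of a product of elliptic curves by an elementary abelian $2$-group. The restriction $i\ge2$ for $Z_\lambda$ is necessary, since smooth projective unirational complex varieties are simply connected. We deduce Theorem~A from Theorem~\ref{thm:main}, which holds over an {\em arbitrary} field of characteristic $\ne \ell$, for example over number fields.

Our second result shows how far the theorem of \cite{bt} extends in its original form. It involves all valuations of $K$, including those which are nontrivial on $k$ (see Definition~\ref{defn:unram}).

\begin{thmB}
Let $k$ be an algebraically closed field of characteristic $\ne\ell$, let $K=k(X)$, and let $\alpha\in\rH^i(K,\Z/N)$, with $i\ge2$.
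\begin{enumerate}
\item The class $\alpha$ is induced from $V/G$, for a faithful representation $V$ of some finite group $G$, if and only if it is unramified at every valuation of $K$ of residue characteristic $\ne\ell$. In this case $G$ can be taken to be an $\ell$-group, with the inducing class coming from $\rH^i(G,\Z/N)$.
\item If $\alpha$ is unramified at every valuation of $K$, then it is induced from
$$
(\P^{M-1})^m/A,\qquad A\subset(\mu_M\times\mu_M)^m,
$$
for some $m$, with the Heisenberg action on each factor. Here $M$ is a power of $\ell$ depending only on $N$, and $M=\ell$ if $N=\ell$.
\item If $i=2$ or $\mathrm{char}(k)>0$, the hypothesis in {\rm (2)} is necessary for $\alpha$ to be induced from the quotient of a product of projective spaces by a finite abelian $\ell$-group acting on each factor.
\end{enumerate}
\end{thmB}

Thus bad reduction away from $\ell$ is the only obstruction to coming from a finite group. Over $\bar{\F}_p$ all valuations are trivial on $k$, and (2) gives the theorem of \cite{bt} with a single projective space as building block. Over $\bar{\Q}$, there are classes which are induced from finite $\ell$-groups but not from $\ell$-groups of nilpotency class two (Example~\ref{exam:bad}).

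The strategy of descending from an infinite Galois group to a finite quotient by compactness is taken from \cite{bt}. Proving that a class is unramified by writing it in several ways as a sum of symbols goes back to \cite{cto}. For Theorem~A we need two further ingredients. The first is a four-point criterion for valuations, related to the flag functions of \cite{bt-commute} and to rigid elements \cite{ware}, \cite{aej}. The second is the replacement of $N$-th powers by norms, which turns $C_\lambda$ into $Z_\lambda$ and does no harm in degrees $\ge2$. Theorem~B relies on the theory of commuting pairs \cite{bt-commute}, in the form given by Topaz \cite{topaz}, and on Peyre's residues for finite groups \cite{peyre}.

We leave two questions open:
\begin{itemize}
\item In characteristic zero and degree $i\ge3$, is the condition at $\ell$ in Theorem~B(2) necessary?
\item Is there a version with $\Z_\ell$-coefficients, as asked in \cite{bt}?
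\end{itemize}

The paper is organized as follows. Sections~\ref{sect:val} and \ref{sect:unram} contain background on valuations and unramified classes. In Section~\ref{sect:flag} we prove the four-point criterion. The universal spaces are introduced in Section~\ref{sect:spaces}, and Theorem~A is proved in Section~\ref{sect:main}. Sections~\ref{sect:pairs}--\ref{sect:bad} are devoted to Theorem~B and to examples.

\section{Symbols and valuations}
\label{sect:val}

Throughout, $k$ is a field of characteristic $\neq\ell$, and $i\ge1$. For any field $K$ we put
$$
\rH^*(K):=\rK^M_*(K)/N.
$$
If $\mathrm{char}(K)\neq\ell$, the Bloch--Kato conjecture, proved by Voevodsky and Rost \cite{voe}, identifies $\rH^i(K)$ with $\rH^i(K,\mu_N^{\otimes i})$. \'Etale cohomology in degree $i$ is taken with the same coefficients. When $k$ is algebraically closed we fix a compatible system of roots of unity and ignore twists. Recall that $\{a,a\}=\{a,-1\}$; this symbol vanishes if $K$ contains an algebraically closed field.

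For a valuation $\nu$ of $K$ we write $\oo_\nu$, $\mm_\nu$, $\Gamma_\nu$, $\KK_\nu$, and $K^h$ for its ring, maximal ideal, value group, residue field, and henselization. Valuations may be trivial, and need not be trivial on $k$. We refer to \cite{ep} for general valuation theory.

Let $\rI_\nu\subset\rH^*(K)$ be the ideal generated by $1+\mm_\nu$. Reduction of units identifies the subring of $\rH^*(K)/\rI_\nu$ generated by $\oo_\nu^\times$ with $\rH^*(\KK_\nu)$. If $(\pi_j)$ is an ordered family in $K^\times$ whose values form a basis of $\Gamma_\nu/\ell$, then
\begin{equation}
\label{eqn:structure}
\rH^*(K)/\rI_\nu=\bigoplus_{r\ge0}\ \bigoplus_{j_1<\cdots<j_r}\{\pi_{j_1},\ldots,\pi_{j_r}\}\cdot\rH^*(\KK_\nu),
\end{equation}
each summand being free of rank one. This holds in any residue characteristic, see \cite{wadsworth}, \cite{efrat}. Projection to the summand $r=0$ is a ring homomorphism
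$$
\spe_\nu:\rH^*(K)\ra\rH^*(\KK_\nu).
$$
For a discrete valuation with uniformizer $\pi$, the coefficient of $\{\pi\}$ is the residue $\partial_\nu$. If $\mathrm{char}(\KK_\nu)\ne\ell$, principal units of $K^h$ are $N$-th powers, and \eqref{eqn:structure} gives $\rH^*(K)/\rI_\nu=\rH^*(K^h)$.

\begin{defn}
\label{defn:unram}
A class $\alpha\in\rH^i(K)$ is {\em unramified at} $\nu$ if its image in $\rH^i(K)/\rI_\nu$ lies in $\rH^i(\KK_\nu)$. Equivalently, $\alpha$ is a sum of symbols, each of which has either all entries in $\oo_\nu^\times$ or one entry in $1+\mm_\nu$.

For a ring $R$ mapping to $K$, we let $\rH^i_{nr}(K/R)$ be the group of classes which are unramified at every $\nu$ such that $\oo_\nu$ contains the image of $R$.
\end{defn}

The valuation rings of $K$ form a closed, hence compact, subset of $\{0,1\}^K$. The conditions $x\in\oo_\nu$ and $x\in\mm_\nu$ are open and closed. Hence the set of valuations at which a given class is unramified is open.

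\begin{lemm}
\label{lemm:basic}
Let $\alpha\in\rH^i(K)$ and let $\nu$ be a valuation of $K$.
\begin{enumerate}
\item Let $(K',\nu')$ be an extension of $(K,\nu)$. If $\alpha$ is unramified at $\nu$, then its image is unramified at $\nu'$. The converse holds if
$$
\Gamma_\nu/\ell\ra\Gamma_{\nu'}/\ell\quad\text{and}\quad\rH^*(\KK_\nu)\ra\rH^*(\KK'_{\nu'})
$$
are injective. This is so for Gauss valuations on purely transcendental extensions, and when $K'^h$ is a union of finite extensions of $K^h$ of degree prime to $\ell$.
\item If $\oo_{\nu'}\subset\oo_\nu$ is a valuation ring of $K$ and $\alpha$ is unramified at $\nu'$, then $\spe_\nu(\alpha)$ is unramified at the valuation of $\KK_\nu$ induced by $\nu'$.
\item If $\mathrm{char}(\KK_\nu)\ne\ell$ and $\alpha$ extends to $\theta\in\rH^i_{et}(\oo_\nu)$, then $\alpha$ is unramified at $\nu$, and $\spe_\nu(\alpha)$ is the value of $\theta$ at the closed point.
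\end{enumerate}
\end{lemm}

\begin{proof}
For (1), complete the $\pi_j$ to a family for $\nu'$ and compare the decompositions \eqref{eqn:structure}. In the last case listed, ramification indices and residue degrees are prime to $\ell$, and one uses the transfer. For (2), note that $\spe_\nu$ takes units and principal units of $\nu'$ to units and principal units of the induced valuation. Statement (3) follows from $\rH^i_{et}(\oo_\nu^h)=\rH^i(\KK_\nu)$.
\end{proof}

\section{Unramified cohomology}
\label{sect:unram}

We first recall why $\rH^i_{nr}(K/k)$ is the usual unramified cohomology.

\begin{prop}
\label{prop:div}
Let $K$ be a function field over $k$. If $\alpha\in\rH^i(K)$ has trivial residue at all divisorial valuations of $K/k$, then $\alpha\in\rH^i_{nr}(K/k)$.
\end{prop}

\begin{proof}
By Gabber's refinement of de Jong's theorem \cite[Theorem 2.1]{it}, some extension $K'/K$ of finite degree prime to $\ell$ has a projective model $X'$ which is smooth over a finite extension of $k$. Let $\nu$ be trivial on $k$. The algebra $K'\otimes_KK^h$ is the product of the henselizations of $K'$ at the extensions of $\nu$, so one of these extensions, $\nu'$, has local degree prime to $\ell$. The class $\alpha$ has trivial residue along every divisor of $X'$. By the Bloch--Ogus theorem (see \cite[Sections 3.8 and 4.1]{ct}), it extends to the local ring of $X'$ at the center of $\nu'$. Now apply Lemma~\ref{lemm:basic}(3) and (1).
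\end{proof}

\begin{prop}
\label{prop:units}
Let $\alpha\in\rH^i_{nr}(K/R)$, and let $\oo_\nu$ contain the image of $R$. Then $\alpha$ is a sum of symbols with entries in $\oo_\nu^\times$.
\end{prop}

\begin{proof}
We use only that $\alpha$ is unramified at $\nu$ and at all its coarsenings. These form a compact set, so finitely many expressions of $\alpha$ as in Definition~\ref{defn:unram} suffice for all of them. These expressions, and the relations identifying them, are defined over a finitely generated subfield $K_1$. Every coarsening of $\nu|_{K_1}$ is the restriction of a coarsening of $\nu$. Replacing $K$ by $K_1$, we may assume that $\nu$ has finite rank. We argue by induction on the rank, the case of rank zero being trivial.

Let $\nu'$ be the coarsening of rank one. By Lemma~\ref{lemm:basic}(2) and induction, $\spe_{\nu'}(\alpha)$ is a sum of symbols of units for the induced valuation of $\KK_{\nu'}$. Lift these to $\oo_\nu^\times$ and subtract. Since $\alpha$ is unramified at $\nu'$, we are reduced to $\alpha\in\rI_{\nu'}$, and thus to a symbol
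$$
\{1-x,y_2,\ldots,y_i\},\qquad 0\ne x\in\mm_{\nu'}.
$$
It suffices to show that every $\{1-x,y\}$ equals $\pm\{1-x',u\}$, with $x'\in\mm_{\nu'}$ and $u\in\oo_\nu^\times$. Indeed, we can then treat $y_2,\ldots,y_i$ in turn.

Since $\nu'$ has rank one, we can multiply $y$ by a power of $x$ to arrange $0<\nu(y)\le\nu(x)$. In case of equality take $u=y/x$. Otherwise we may assume that $y\in\mm_{\nu'}$, replacing $y$ by $x/y$ if necessary. Define $x'$ by $1-x'=(1-x)(1-y)$. Then $\nu(x')=\nu(y)$, and
$$
\{1-x,y\}=\{1-x',y\}=\{1-x',y/x'\}.\qedhere
$$
\end{proof}

\begin{lemm}
\label{lemm:spread}
Every $\alpha\in\rH^i_{nr}(K/k)$ lies in $\rH^i_{nr}(K/R)$ for some finitely generated subring $R\subset k$.
\end{lemm}

\begin{proof}
The valuations at which $\alpha$ is ramified form a compact set. It is covered by the open sets $\{\nu\,|\,c\notin\oo_\nu\}$, $c\in k$, hence by finitely many of them.
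\end{proof}

\begin{lemm}
\label{lemm:special}
Let $Y$ be a smooth integral variety over $k$, let $\theta\in\rH^i_{et}(Y)$, $y\in Y$, and let $R\subset k$ be a subring. If the generic value of $\theta$ is zero, resp.\ lies in $\rH^i_{nr}(k(Y)/R)$, then its value at $y$ is zero, resp.\ lies in $\rH^i_{nr}(k(y)/R)$.
\end{lemm}

\begin{proof}
A regular system of parameters at $y$ defines a valuation $\nu$ of $k(Y)$ with center $y$ and residue field $k(y)$. Apply Lemma~\ref{lemm:basic}(3) to $\nu$, and Lemma~\ref{lemm:basic}(2) to its composites with valuations of $k(y)$.
\end{proof}

\section{Flag functions}
\label{sect:flag}

We call a nonempty finite set $\Lambda\subset k^\times$ {\em admissible} if $\ell$ is odd or $\Lambda\neq\{1\}$. Let $R_\Lambda\subset k$ be the subring generated by
$$
\lambda^{\pm1},\quad(1-\lambda)^{\pm1},\qquad\lambda\in\Lambda\setminus\{1\}.
$$
Let $K\supset k$ be a field, $d$ a divisor of $N$, and $\sigma$ a homomorphism to $\Z/d$, trivial on $k^\times$, from a subgroup of $K^\times$ containing $k^\times$.

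\begin{defn}
\label{defn:flag}
Let $f\in K\setminus k$ and $\lambda\in k^\times$. We say that $\sigma$ satisfies the {\em flag condition} at $(f,\lambda)$ if the function
$$
\infty\mapsto0,\qquad e\mapsto\sigma(f-e),\quad e\in\{0,1,\lambda\},
$$
is defined, and is constant on the complement of some point of $\{\infty,0,1,\lambda\}$.
\end{defn}

A discrete valuation which is trivial on $k$ satisfies this condition modulo $d$. Indeed, either $f$ has a pole and all $f-e$ have the same value, or at most one $f-e$ is a nonunit.

In \cite{bt-commute}, valuations trivial on $k$ are recovered from a condition on all points of all lines in the projective space $K^\times/k^\times$. We need to know what finitely many cross-ratios give. Step 1 below verifies the criterion of Arason, Elman, and Jacob \cite{aej}, and Step 2 is a version of their construction which keeps track of $R_\Lambda$.

\begin{prop}
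\label{prop:flag}
Let $\Lambda$ be admissible. Assume that $\sigma:K^\times/k^\times\ra\Z/d$ satisfies the flag condition at all $(f,\lambda)\in(K\setminus k)\times\Lambda$. Then there is a valuation $\nu$ of $K$ such that
$$
R_\Lambda\subset\oo_\nu\quad\text{and}\quad\sigma(\oo_\nu^\times)=0.
$$
\end{prop}

\begin{proof}
Call $x\in K^\times$ {\em small} if $\sigma(x)\ne0$ and $\sigma(1-x)=0$. Whenever $\sigma(x)\neq0$, we have:
\begin{itemize}
\item[(a)] $\sigma(1-x)\in\{0,\sigma(x)\}$; hence exactly one of $x,x^{-1}$ is small.
\item[(b)] For $\lambda\in\Lambda\setminus\{1\}$, the elements $x$, $x/\lambda$, and $x/(1-\lambda)$ are either all small or all not small.
\end{itemize}
Here (a) is the flag condition on $\{\infty,0,1\}$. For $f=x$ the values at $\infty$ and $0$ differ, so that $\sigma(x-1)=\sigma(x-\lambda)$. For $f=1-x$ the values at $\infty$ and $1$ differ, so that $\sigma(1-x)=\sigma(1-\lambda-x)$. This gives (b).

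\medskip
\noindent
{\em Step 1. If $x,y$ are small, then so is $z=x(1-y)$.}

Put $\gamma=\sigma(x)=\sigma(z)$. Assume first that $\sigma(xy)\neq0$. Since
$$
1-z=(1-x)\Bigl(1+\frac{xy}{1-x}\Bigr),
$$
(a) shows that $\sigma(1-z)$ lies both in $\{0,\sigma(xy)\}$ and in $\{0,\gamma\}$. As $\sigma(xy)\neq\gamma$, it is zero, and $z$ is small.

Now assume that $z$ is not small, so that $\sigma(xy)=0$. Then $z^{-1}$ is small and $z^{-1}(1-y)=x^{-1}$ is not. By the first case, $\sigma(z^{-1}y)=0$. Hence $2\gamma=0$, a contradiction if $\ell$ is odd.

If $\ell=2$, choose $\lambda\in\Lambda\setminus\{1\}$, and let $c$ be any integral power of $\lambda$. By (b), $cx$ is small and $cz$ is not, so that
\begin{equation}
\label{eqn:one}
\sigma(1+cxy-cx)=\gamma.
\end{equation}
The element $r=(1+cxy-cx)/(cxy)$ is small, because $\sigma(r)=\gamma$ and $r-1=(1-cx)/(cxy)$. By (b), $\sigma(r-(1-\lambda))=0$, that is, $\sigma(1+\lambda cxy-cx)=0$. Replacing $c$ by $c/\lambda$ we get
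\begin{equation}
\label{eqn:two}
\sigma(1+cxy-cx/\lambda)=0.
\end{equation}
Put $q=1+cxy$; it is nonzero by \eqref{eqn:two}. If $\sigma(q)\ne\gamma$, then $q/(cx)$ is small by \eqref{eqn:one}, while $\lambda q/(cx)$ is not small by \eqref{eqn:two}. This contradicts (b). Thus
$$
\sigma(1+cxy)=\gamma\quad\text{for all } c.
$$
For $f=-\lambda xy$, the values at $\infty,0,1,\lambda$ are therefore $0,0,\gamma,\gamma$. This violates the flag condition.

\medskip
\noindent
{\em Step 2.} If $y$ is small, then so is $y'=y/(y-1)$, since $1-y'=(1-y)^{-1}$. By Step 1, the group $P\subset K^\times$ generated by the elements $1-y$, with $y$ small, preserves the set of small elements. In particular, $-y=y'(1-y)$ is small.

Let $\mathfrak a$ be the set of finite sums of small elements, including $0$. It is an additive group, and an $R_\Lambda$-module by (b). It is closed under products, since $xy=x-x(1-y)$. For $p\in P$ and small $x$ we have $p-x=p(1-x/p)\in P$. By induction on the number of summands, $1-\mathfrak a\subset P$, so that $1\notin\mathfrak a$.

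Thus $\mathfrak a$ is a proper ideal of the ring $R_\Lambda+\mathfrak a$. By Chevalley's extension theorem there is a valuation with $R_\Lambda\subset\oo_\nu$ and $\mathfrak a\subset\mm_\nu$. By (a), an element $x$ with $\sigma(x)\neq0$ is not a unit of $\oo_\nu$.
\end{proof}

\section{Universal spaces}
\label{sect:spaces}

A {\em monomial} on the torus $T=\Gm^r$ is a function $cx_1^{m_1}\cdots x_r^{m_r}$, with $c\in k^\times$. For an invertible $b$ and a vector $z=(z_0,\ldots,z_{N-1})$, let $\Nm_b(z)$ be the norm of $\sum_hz_hy^h$ from the algebra obtained by adjoining $y$, with $y^N=b$. Over any field containing $k$, the projection formula gives
\begin{equation}
\label{eqn:norm}
\{b,\Nm_b(z)\}=0\quad\text{whenever}\quad\Nm_b(z)\ne0.
\end{equation}

\begin{defn}
\label{defn:W}
Let $J$ be a finite set. For each $j\in J$ choose $\lambda_j\in\Lambda$ and monomials $a_j,b_j,c_{je}$, where $e$ runs over the set $\{1,\lambda_j\}$. The associated varieties $W\ra T$ of {\em type $C$} and of {\em type $Z$}, with parameters in $\Lambda$, are given by $s_j\neq0$ and
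\begin{align*}
a_js_j^N-e&=c_{je}\,z_{je}^N\ne0&&\text{(type $C$)},\\
a_js_j^N-e&=c_{je}\,\Nm_{b_j}(z_{je})\ne0&&\text{(type $Z$)},
\end{align*}
for all $j$ and $e$. Here $z_{je}$ is one variable, resp.\ a vector of $N$ variables.
\end{defn}

\begin{lemm}
\label{lemm:geometry}
The varieties $W$ are smooth and geometrically integral. If $k$ is algebraically closed, then
$$
W=(T'\times Y)/A,\qquad Y=\prod_jC_{\lambda_j},\quad\text{resp.}\quad Y=\prod_jZ_{\lambda_j},
$$
where $T'\ra T$ is the $N$-th power isogeny and $A=\mu_N^r$ is its kernel. In particular, varieties of type $Z$ are geometrically unirational.
\end{lemm}

\begin{proof}
We may assume that $k$ is algebraically closed. On $T'$ each monomial $a$ acquires an $N$-th root $a^{1/N}$, on which $A$ acts by a character $\chi_a$. In type $Z$, use on $W\times_TT'$ the coordinates
$$
s'_j=a_j^{1/N}s_j,\qquad
z'_{je\zeta}=c_{je}^{1/N}\sum_{h=0}^{N-1}z_{jeh}\,\bigl(\zeta b_j^{1/N}\bigr)^h,\quad\zeta\in\mu_N.
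$$
The equations become $\prod_\zeta z'_{je\zeta}=(s_j')^N-e$. The group $A$ scales $s'_j$ by $\chi_{a_j}$, scales the $z'_{je\zeta}$ by $\chi_{c_{je}}$, and translates the index $\zeta$ by $\chi_{b_j}$. In type $C$, put $z'_{je}=c_{je}^{1/N}z_{je}$. Finally, $Z_\lambda$ is the product of a torus and an open subset of the line, and $C_\lambda$ is smooth and irreducible by Kummer theory.
\end{proof}

Now let $K=k(X)$, with $X$ geometrically integral, and fix $\Lambda$. For a finite set $F\subset K\setminus k$, let $S_F\subset K^\times$ be the subgroup generated by $k^\times$ and
$$
f,\quad f-1,\quad f-\lambda,\qquad f\in F,\ \lambda\in\Lambda.
$$
Since $k$ is algebraically closed in $K$, the group $S_F/k^\times$ is free of finite rank. Let $Q_F$ be the quotient of the tensor algebra of $S_F$ by $N$ and by the relations
$$
f\otimes(1-f),\qquad f\in F\cup(k\setminus\{0,1\}).
$$
Then $\rH^*(K)=\varinjlim_FQ_F$. Given $\alpha\in\rH^i(K)$, we fix a lift $\beta\in Q_{F_0}$ of degree $i$, and use the same letter for its image in $Q_F$, for $F\supset F_0$. A {\em presentation} of $\beta$ in $Q_F$ is an expression of $\beta$ as a sum of products $u_1\otimes\cdots\otimes u_i$; the $u_h\in S_F$ are its {\em entries}. Any expression of $\alpha$ as a sum of symbols is a presentation of $\beta$ in $Q_F$ once $F$ is large enough.

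\begin{lemm}
\label{lemm:compact}
Let $\Lambda$ be admissible and $\alpha\in\rH^i_{nr}(K/R_\Lambda)$. Then all sufficiently large $F$ have the following property. For every $d\mid N$ and every $\sigma:S_F/k^\times\ra\Z/d$ satisfying the flag condition on $F\times\Lambda$, there is a presentation of $\beta$ in $Q_F$ with all entries in $\Ker(\sigma)$.
\end{lemm}

\begin{proof}
Fix $d$. Let $\Sigma_F$ be the finite set of those $\sigma$ which satisfy the flag condition on $F\times\Lambda$ but admit no such presentation. Under restriction, these sets form an inverse system. If they are all nonempty, then so is their limit, and we obtain a homomorphism $\sigma$ on $K^\times$ to which Proposition~\ref{prop:flag} applies. By Proposition~\ref{prop:units}, $\alpha$ is a sum of symbols with entries in $\oo_\nu^\times\subset\Ker(\sigma)$. For large $F$ this is a presentation of $\beta$, a contradiction. Hence some $\Sigma_F$ is empty, and so are all later ones.
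\end{proof}

We will use the following notation. Choose $g_1,\ldots,g_r\in S_F$ forming a basis of $S_F/k^\times$. To $u=c\prod g_h^{m_h}\in S_F$ attach the monomial $[u]=c\prod x_h^{m_h}$ on $T=\Gm^r$. Its value at the point $g=(g_1,\ldots,g_r)\in T(K)$ is $u$. If $L\supset k(T)$ is a field such that
\begin{equation}
\label{eqn:steinberg}
\{[f],[1-f]\}=0\in\rH^2(L)\quad\text{for all } f\in F,
\end{equation}
then $u\mapsto[u]$ defines a ring homomorphism $Q_F\ra\rH^*(L)$. The image $[\beta]$ of $\beta$ can then be computed from any presentation.

\section{Main theorem}
\label{sect:main}

\begin{thm}
\label{thm:main}
Let $k$ be an arbitrary field of characteristic $\neq\ell$, let $X$ be a geometrically integral variety over $k$, and let $K=k(X)$.
\begin{enumerate}
\item Every $\alpha\in\rH^i_{nr}(K/k)$ lies in $\rH^i_{nr}(K/R_\Lambda)$ for some admissible $\Lambda$.
\item If $\Lambda$ is admissible and $\alpha\in\rH^i_{nr}(K/R_\Lambda)$, then $\alpha$ is induced from a variety of type $C$ with parameters in $\Lambda$. If $i\ge2$, it is also induced from a variety of type $Z$ with parameters in $\Lambda$.
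\end{enumerate}
In both cases the inducing class is a sum of symbols of monomials.
\end{thm}

\begin{proof}
Statement (1) follows from Lemma~\ref{lemm:spread}. For (2), take $F$ as in Lemma~\ref{lemm:compact}, and choose one presentation of $\beta$ for each of the finitely many pairs $(d,\sigma)$ occurring there. Let $S'\subset S_F$ be the subgroup generated by $-1$ and by the entries of these presentations. Let $U\subset S_F$ be a finite set containing $F$ and a set of representatives for $S'/S'^N$.

In type $C$ let $J=F\times\Lambda$, and in type $Z$ let $J=F\times\Lambda\times U$. For $j=(f,\lambda)$, resp.\ $j=(f,\lambda,u)$, put
$$
\lambda_j=\lambda,\qquad a_j=[f],\qquad c_{je}=[f-e],\qquad b_j=[u].
$$
Let $W$ be the resulting variety, $L=k(W)$, and $t_j=[f]s_j^N\in L$.

Any presentation of $\beta$ defines a class $\theta\in\rH^i_{et}(W)$, a sum of symbols of monomials. The variety $W$ has the $K$-point
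\begin{equation}
\label{eqn:point}
x=g,\qquad s_j=1,\qquad z_{je}=1,\quad\text{resp.}\quad z_{je}=(1,0,\ldots,0),
\end{equation}
at which $\theta$ takes the value $\alpha$. It remains to show that $\theta$ is unramified. By Proposition~\ref{prop:div}, it suffices to consider a discrete valuation $w$ of $L$ which is trivial on $k$. Define
$$
\sigma:S_F/k^\times\ra\Z/N,\qquad\sigma(u)=w([u])\bmod N.
$$

\medskip
\noindent
{\em Type $C$.} For $j=(f,\lambda)$ and $e\in\{0,1,\lambda\}$, the functions $[f-e]$ and $t_j-e$ agree modulo $N$-th powers. Hence \eqref{eqn:steinberg} holds, and the generic value of $\theta$ is $[\beta]$. For the same reason, $\sigma$ satisfies the flag condition on $F\times\Lambda$. Thus $\beta$ has a presentation with entries in $\Ker(\sigma)$, and $\partial_w[\beta]=0$.

\medskip
\noindent
{\em Type $Z$.} By \eqref{eqn:norm}, for $j=(f,\lambda,u)$ and $e\in\{1,\lambda\}$ we have
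\begin{equation}
\label{eqn:delta}
\{[u],\delta_{je}\}=0,\qquad\delta_{je}:=(t_j-e)/[f-e].
\end{equation}
Taking $u=f$ and $e=1$ gives
$$
\{[f],[1-f]\}=\{[f],1-t_j\}=\{t_j,1-t_j\}=0.
$$
So \eqref{eqn:steinberg} holds again, and the generic value of $\theta$ is $[\beta]$.

For $u\in\Ker(\sigma)$, the function $[u]$ is a $w$-unit up to an $N$-th power, and has a well-defined reduction $\bar u\in\rH^1(\boldsymbol{L}_w)$, where $\boldsymbol{L}_w$ is the residue field. Put $S'_0=S'\cap\Ker(\sigma)$. The elements $\bar u$, $u\in S'_0$, form a finite abelian $\ell$-group. Let $d$ be its exponent, and choose $u_0\in U\cap S'_0$ such that $\bar u_0$ has order $d$.

Taking residues in \eqref{eqn:delta} for $j=(f,\lambda,u_0)$, we get $w(\delta_{je})\,\bar u_0=0$, that is, $d\mid w(\delta_{je})$. Therefore
$$
\sigma(f-e)\equiv w(t_j-e)\pmod d,\qquad e\in\{0,1,\lambda\}.
$$
Hence $\sigma$ modulo $d$ satisfies the flag condition on $F\times\Lambda$. Consequently, $\beta$ is a sum of products $u_1\otimes\cdots\otimes u_i$ with
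$$
u_h\in S',\qquad\sigma(u_h)\equiv0\pmod d.
$$

We show that each of the corresponding symbols has trivial residue. Choose $\pi\in S'$ such that $\sigma(\pi)$ generates $\sigma(S')$, and write $u_h=\pi^{m_h}u'_h$, with $u'_h\in S'_0$. Expand $\{[u_1],\ldots,[u_i]\}$, using $\{[\pi],[\pi]\}=\{[\pi],-1\}$. We obtain $\{[u'_1],\ldots,[u_i']\}$, which has trivial residue, and terms
$$
m\,\{[\pi],[v_2],\ldots,[v_i]\},\qquad v_2,\ldots,v_i\in S'_0,
$$
in which $m$ is a multiple of some $m_h$. The residue of such a term is
$$
m\,\sigma(\pi)\cdot\bar v_2\cdots\bar v_i.
$$
Now $m\sigma(\pi)$ is a multiple of $\sigma(u_h)$, hence of $d$. Since $i\ge2$, the factor $\bar v_2$ is present, and $d\bar v_2=0$. Thus the residue vanishes.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k$ be algebraically closed, and write the variety constructed above as $W=(T'\times Y)/A$, by Lemma~\ref{lemm:geometry}. Here
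$$
A=\Hom(S_F/k^\times,\mu_N).
$$
The point \eqref{eqn:point} maps to the orbit of the point of $Y$ with coordinates
$$
s'_j=f^{1/N},\qquad z'_{je\zeta}=(f-e)^{1/N}\quad\text{for all }\zeta
$$
(without the index $\zeta$ in type $C$). Since the $f$ and $f-e$ generate $S_F/k^\times$, its stabilizer in $A$ is trivial. Thus we get a rational map $X\dashrightarrow Y^\circ/A$, where $Y^\circ\neq\emptyset$ is the locus on which $A$ acts freely.

Over $Y^\circ/A$, the map $W\ra Y/A$ is a $T'$-torsor, so that $k(W)$ is purely transcendental over $k(Y)^A$. The Kummer class of $[u]$ is pulled back from the class on $Y^\circ/A$ given by the character $\chi_{[u]}$. Hence $\theta$ is pulled back from a sum of cup-products of characters of $A$. This class on $Y^\circ/A$ induces $\alpha$, and it is unramified by Lemma~\ref{lemm:basic}(1).

If $k=\bar{\Q}$, the ring $R$ of Lemma~\ref{lemm:spread} is integral over $\Z[1/\lambda]$ for some integer $\lambda\ge2$, and we can take $\Lambda=\{\lambda\}$. If $k=\bar{\F}_p$, every valuation ring of $K$ contains $k$, and any admissible $\Lambda$ will do.
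\end{proof}

\section{Commuting pairs}
\label{sect:pairs}

From now on $k$ is algebraically closed. Let $K\supset k$ be any field. Characters of $K^\times$ with values in $\Z/\ell^r$ or $\Z_\ell$ are trivial on $k^\times$. For every valuation $\nu$, the group $K^\times/k^\times(1+\mm_\nu)$ is torsion-free. Hence:
\begin{equation}
\label{eqn:lift}
\Hom(K^\times/(1+\mm_\nu),\Z_\ell)\ra\Hom(K^\times/(1+\mm_\nu),\Z/N)\ \text{ is surjective.}
\end{equation}
For characters $\sigma,\tau$ put
$$
(\sigma\wedge\tau)(a,b)=\sigma(a)\tau(b)-\sigma(b)\tau(a).
$$
They form a {\em C-pair} if $(\sigma\wedge\tau)(f,1-f)=0$ for all $f\neq0,1$. We use the main theorem on C-pairs, which for $\Z_\ell$-coefficients goes back to \cite{bt-commute}.

\begin{thm}[{\cite[Theorem 3]{topaz}}]
\label{thm:topaz}
There is a power $M\ge N$ of $\ell$, depending only on $N$ and equal to $\ell$ if $N=\ell$, with the following property. Let $\Omega\ra\bar\Omega$ be either $\Z/M\ra\Z/N$ or the identity of $\Z_\ell$. Let $\sigma,\tau:K^\times\ra\Omega$ be a C-pair, with images $\bar\sigma,\bar\tau:K^\times\ra\bar\Omega$. Then there is a valuation $\nu$ such that $\bar\sigma$ and $\bar\tau$ vanish on $1+\mm_\nu$, and their restrictions to $\oo_\nu^\times$ span a cyclic $\bar\Omega$-module.
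\end{thm}

The next lemma uses a comparability argument familiar from \cite{topaz}.

\begin{lemm}
\label{lemm:one-val}
Assume that $\sigma:K^\times\ra\Omega$ forms a C-pair with every element of a set $D\subset\Hom(K^\times,\Omega)$. Then there is a valuation $\nu$ such that $\bar\sigma(1+\mm_\nu)=0$ and
$$
(\bar\sigma\wedge\bar\tau)(u,u')=0\quad\text{for all }\tau\in D,\ u,u'\in\oo_\nu^\times.
$$
\end{lemm}

\begin{proof}
If $\bar\sigma$ vanishes on the units of some valuation, take that valuation. Assume that it does not, and add $\sigma$ to $D$. For $\tau\in D$, let $\nu_\tau$ be given by Theorem~\ref{thm:topaz}; then $\bar\sigma\wedge\bar\tau$ vanishes on its units.

Suppose that two of these valuations, $\nu_1$ and $\nu_2$, are incomparable, and let $\nu'$ be their finest common coarsening. They induce independent valuations of $\KK_{\nu'}$. By the approximation theorem,
$$
\oo_{\nu'}^\times=(1+\mm_{\nu_1})(1+\mm_{\nu_2}).
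$$
Then $\bar\sigma$ vanishes on $\oo_{\nu'}^\times$, a contradiction. So the rings $\oo_{\nu_\tau}$ form a chain. Their intersection is a valuation ring, with maximal ideal $\bigcup\mm_{\nu_\tau}$, and has the required properties.
\end{proof}

The following lemma plays the role of the results of \cite{en} and \cite{ek} on normal abelian subgroups of pro-$\ell$ Galois groups.

\begin{lemm}
\label{lemm:tame}
If $\Omega=\Z_\ell$ and $D=\Hom(K^\times,\Z_\ell)$, then the valuation in Lemma~\ref{lemm:one-val} can be chosen of residue characteristic $\ne\ell$.
\end{lemm}

\begin{proof}
Suppose that $\nu(\ell)>0$. We claim that $\sigma$ vanishes on the set
$$
\mathcal X=\{x\,|\,0<\nu(x)<\nu(\ell)\}.
$$
If not, choose $x\in\mathcal X$ with $\sigma(x)\neq0$ of least $\ell$-adic order. Since $\sigma(1-x)=0$, the C-pair relation gives $\tau(1-x)=0$ for all $\tau\in D$. By \eqref{eqn:lift} for the trivial valuation, $1-x=(1-y)^\ell$ for some $y$. As the residue characteristic is $\ell$, we have $y\in\mm_\nu$, and $x\equiv\pm y^\ell$ modulo $\ell\mm_\nu$. Hence $x\in\pm y^\ell(1+\mm_\nu)$. Thus $y\in\mathcal X$ and $\sigma(x)=\ell\sigma(y)$, contradicting the choice of $x$.

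Every unit of the valuation ring $\oo_\nu[1/\ell]$ is the product of an element of $\mathcal X$ and a power of $\sqrt\ell\in k$. So $\sigma$ vanishes on these units, and this ring can replace $\oo_\nu$.
\end{proof}

To pass from degree two to higher degrees we use:

\begin{lemm}
\label{lemm:der}
Let $B^*$ be a graded-commutative algebra with $B^0=\Z/N$, in which elements of degree one have square zero. Let $\partial$ be a graded derivation of degree $-1$. Let $u_1,\ldots,u_i\in B^1$, with $i\ge2$. If $\partial(u_hu_{h'})=0$ for all $h,h'$, then $\partial(u_1\cdots u_i)=0$.
\end{lemm}

\begin{proof}
Renumber so that $\partial u_1$ divides all $\partial u_h$ in $\Z/N$. Subtracting multiples of $u_1$ from the other $u_h$ changes neither $u_1u_2$ nor $u_1\cdots u_i$. So we may assume that $\partial u_h=0$ for $h>1$. Then
$\partial(u_1\cdots u_i)=\partial(u_1u_2)\,u_3\cdots u_i=0$.
\end{proof}

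\section{Projective spaces}
\label{sect:proj}

The group $\mu_M\times\mu_M$ acts faithfully on $\P^{M-1}$, generated by $\mathrm{diag}(1,\zeta,\ldots,\zeta^{M-1})$, for a primitive $M$-th root of unity $\zeta$, and by the cyclic shift of coordinates. This is the Heisenberg action. With suitable conventions, the twist of $\P^{M-1}$ by the Kummer torsor of a pair $(a,b)$ is the Severi--Brauer variety of the symbol algebra $(a,b)_M$.

\begin{proof}[Proof of Theorem B(2)]
Let $\alpha\in\rH^i_{nr}(K/\Z)$. We use $S_F$, $Q_F$, and $\beta$ from Section~\ref{sect:spaces}, with $\Lambda=\{1\}$; admissibility plays no role here. Consider pairs $(\sigma,D)$, consisting of an element and a subset of $\Hom(S_F/k^\times,\Z/M)$, such that
\begin{equation}
\label{eqn:cpair}
(\sigma\wedge\tau)(f,1-f)=0\quad\text{for all } f\in F,\ \tau\in D.
\end{equation}
Call such a pair {\em good} if $\beta$ has a presentation in $Q_F$ such that
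$$
(\sigma\wedge\tau)(u,u')\equiv0\pmod N
$$
for all $\tau\in D$ and all entries $u,u'$.

The pairs which are not good form an inverse system of finite sets, under restriction. An element of its limit gives a character $\sigma$ of $K^\times$ and a set $D$ of characters forming C-pairs with $\sigma$, which surjects onto the corresponding set at each finite level. Apply Lemma~\ref{lemm:one-val}, and write $\alpha$ as a sum of symbols of $\nu$-units, by Proposition~\ref{prop:units}. We see that the restriction of $(\sigma,D)$ is good for large $F$. Hence the limit is empty, and we can fix an $F$ for which all pairs are good.

Let $T'\ra T$ be the $M$-th power isogeny. Its kernel
$$
A=\Hom(S_F/k^\times,\mu_M)
$$
embeds into $(\mu_M\times\mu_M)^F$ by evaluation at the pairs $(f,1-f)$. Put
$$
Y=(\P^{M-1})^F,\qquad W=(T'\times Y)/A,\qquad L=k(W).
$$
Then $W\ra T$ is the product of the Severi--Brauer schemes of the algebras $([f],[1-f])_M$. These algebras split over $L$, so that \eqref{eqn:steinberg} holds, even modulo $M$. They also split at $g\in T(K)$. Thus $K$-points are dense in the fiber over $g$, and we can choose one mapping to $Y^\circ/A$, where $Y^\circ$ is the free locus. As in the proof of Theorem~A, it remains to show that $[\beta]\in\rH^i(L)$ is unramified.

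Let $w$ be a discrete valuation of $L$, trivial on $k$. Let $\sigma(u)=w([u])$ modulo $M$. Let $D$ consist of the characters $u\mapsto\tau([u])$, where $\tau$ runs over $\Hom(L^\times/(1+\mm_w),\Z/M)$. The tame symbol of $([f],[1-f])_M$ is trivial, which gives \eqref{eqn:cpair}. Hence $(\sigma,D)$ is good. By \eqref{eqn:lift}, for the corresponding presentation we have
$$
\partial_w\{[u],[u']\}=0
$$
for all entries $u,u'$. Lemma~\ref{lemm:der}, applied to the derivation $\partial_w$ of $\rH^*(L)/\rI_w$, shows that $\partial_w[\beta]=0$.
\end{proof}

\section{Finite groups}
\label{sect:finite}

Let $G$ be a pro-$\ell$ group and $g\in G$, with centralizer $\Cent(g)$. Consider the homomorphism
$$
m_g:\Z_\ell\times\Cent(g)\ra G,\qquad(a,h)\mapsto g^ah.
$$
Let $\epsilon$ be the standard generator of $\rH^1(\Z_\ell,\Z/N)$; note that $\epsilon^2=0$. Following Peyre \cite{peyre}, define
$$
\partial_g:\rH^i(G,\Z/N)\ra\rH^{i-1}(\Cent(g),\Z/N),\qquad
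m_g^*(\alpha)=\alpha|_{\Cent(g)}+\epsilon\cup\partial_g(\alpha).
$$
This is compatible with homomorphisms of groups. If $g$ is central, then $\partial_g$ is a graded derivation.

For a field $E\supset k$, let $G_E$ be its absolute Galois group and $\G_E$ the maximal pro-$\ell$ quotient. The fixed field of the kernel of $G_E\ra\G_E$ has $\ell$-divisible multiplicative group. By the Bloch--Kato theorem and the Hochschild--Serre spectral sequence,
$$
\rH^*(\G_E,\Z/\ell^r)=\rK^M_*(E)/\ell^r\quad\text{for all } r.
$$

\begin{prop}
\label{prop:suff}
Let $\alpha\in\rH^i_{nr}(K/\Z[1/\ell])$, with $i\ge2$. Then $\alpha$ is inflated from a class $\alpha_G\in\rH^i(G,\Z/N)$, for a finite quotient $G$ of $\G_K$, such that $\partial_g(\alpha_G)=0$ for all $g\in G$.
\end{prop}

\begin{proof}
We first show that $\partial_g(\alpha)=0$ for all $g\in\G_K$. Let $E$ be the fixed field of $\Cent(g)$, so that $g$ is central in $\G_E=\Cent(g)$. Let $\sigma:E^\times\ra\Z_\ell$ be the Kummer character of $g$. Then, modulo every power of $\ell$,
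$$
\partial_g\{a,b\}=\sigma(a)\{b\}-\sigma(b)\{a\}.
$$
Taking $b=1-a$, we see that $\sigma$ forms a C-pair with every character $E^\times\ra\Z_\ell$. By Lemma~\ref{lemm:tame} and \eqref{eqn:lift}, there is a valuation $\nu$ of $E$, of residue characteristic $\ne\ell$, such that $\partial_g\{u,u'\}=0$ in $\rH^1(E)$ for all $u,u'\in\oo_\nu^\times$. By Proposition~\ref{prop:units}, $\alpha$ is a sum of symbols of $\nu$-units. Now Lemma~\ref{lemm:der} gives $\partial_g(\alpha)=0$.

Lift $\alpha$ to a compatible system of classes $\alpha_U\in\rH^i(\G_K/U,\Z/N)$, where $U$ runs over sufficiently small open normal subgroups. The group $\Cent(g)$ is the inverse limit of the centralizers of the images of $g$. Hence for each $g$ there is a $U_g$ such that $\partial_{gU_g}(\alpha_{U_g})=0$. Then $\partial_{hU}(\alpha_U)=0$ for all $h\in gU_g$ and all $U\subset U_g$. Cover $\G_K$ by finitely many cosets $gU_g$, let $U$ be the intersection of the corresponding $U_g$, and put $G=\G_K/U$.
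\end{proof}

\begin{prop}
\label{prop:nec}
Let $G$ be any finite group, $V$ a faithful representation over $k$, and $L=k(V)^G$. Then
$$
\rH^i_{nr}(L/k)\subset\rH^i_{nr}(L/\Z[1/\ell]).
$$
\end{prop}

\begin{proof}
Let $\theta\in\rH^i_{nr}(L/k)$. We recall how $\theta$ defines a cohomological invariant of $G$. For a field $E\supset k$ and a homomorphism $\rho:G_E\ra G$, the twist $V_\rho$ is an affine space over $E$ which dominates $V/G$. The pullback of $\theta$ to $E(V_\rho)$ is unramified over $E$, so it comes from a unique class $\theta(\rho)\in\rH^i(E)$. By Lemma~\ref{lemm:basic}(1), $\theta(\rho)\in\rH^i_{nr}(E/k)$. This construction commutes with extensions of $E$. For the tautological $\rho$ over $L$, the space $V_\rho$ has an $L$-point over the generic point of $V/G$, so that $\theta(\rho)=\theta$ by Lemma~\ref{lemm:special}.

It suffices to show that $\theta(\rho)$ is unramified at each valuation $\nu$ of $E$ of residue characteristic $\ne\ell$. By Lemma~\ref{lemm:basic}(1), we may assume that $E$ is henselian and that $G_E$ is a pro-$\ell$ group. Put $H=\rho(G_E)$.

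\medskip
\noindent
{\em Step 1: removing inertia.} The inertia subgroup $\Hom(\Gamma_\nu,\Z_\ell)$ is central in $G_E$, and its characters are restrictions of Kummer characters. Hence
$$
\rho=\rho_0\cdot\prod_{j=1}^rg_j^{\chi(\pi_j)},
$$
where $\rho_0:G_E\ra H$ is trivial on inertia, the $g_j$ are central in $H$, and $\chi(\pi_j)$ is the Kummer character of some $\pi_j\in E^\times$, modulo $|H|$. Replacing the $\pi_j$ by variables $t_j$, we get an $H$-torsor $\rho_t$ over $\Gm^r\times\mathrm{Spec}(E)$.

The invariant of its generic fiber is unramified over $E$, so it equals a constant $c\in\rH^i(E)$. The twist of $V$ by $\rho_t$ is a vector bundle. The pullback of $\theta$ is defined on an open subset of it which meets every fiber, and has generic value $c$. By Lemma~\ref{lemm:special}, applied over $E$ to the difference, $\theta(\rho_t)=c$ for all $t\in(E^\times)^r$. In particular, $\theta(\rho)=\theta(\rho_0)$.

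\medskip
\noindent
{\em Step 2: the Gauss valuation.} Let $V'$ be the regular representation of $H$, let $L'=k(V')^H$, and let $\theta'\in\rH^i(L')$ be the invariant of the tautological $H$-torsor. Let $E_1/E$ be the unramified extension cut out by $\rho_0$, with group $\Delta\subset H$. Put
$$
E'=E(V'_{\rho_0})=E_1(V')^\Delta\supset L'.
$$
Over $E'$ the tautological torsor becomes $\rho_0$, so $\theta'$ and $\theta(\rho_0)$ have the same image in $\rH^i(E')$.

Let $\nu'$ be the Gauss valuation of $E_1(V')$ with respect to the coordinates permuted by $H$. Its value group on $L'$ is $\nu(k^\times)$, which is divisible. By \eqref{eqn:structure}, $\theta'$ is unramified at $\nu'|_{L'}$. Hence $\theta(\rho_0)$ becomes unramified at $\nu'|_{E'}$. The value group of $\nu'|_{E'}$ is $\Gamma_\nu$. Its residue field is contained in $\boldsymbol{E}_1(V')^\Delta$, where $\boldsymbol{E}_1$ is the residue field of $E_1$. By Hilbert's Theorem 90, this field is purely transcendental over the residue field of $E$. Lemma~\ref{lemm:basic}(1) now shows that $\theta(\rho_0)$ is unramified at $\nu$.
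\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Necessity follows from Proposition~\ref{prop:nec} and Lemma~\ref{lemm:special}.

Conversely, take $G$ and $\alpha_G$ as in Proposition~\ref{prop:suff}. Let $V$ be a faithful representation, with free locus $V^\circ$, and let $L=k(V)^G$. A general $K$-point of the twist of $V$ by $G_K\ra G$ gives a rational map $X\dashrightarrow V^\circ/G$ which pulls $\alpha_G$ back to $\alpha$.

That $\alpha_G$ is unramified is Peyre's criterion, whose proof we recall. Let $w$ be a discrete valuation of $L/k$. A uniformizer gives a decomposition $\G_{L^h}=\Z_\ell\times\G_{\boldsymbol{L}_w}$. The homomorphism $\G_{L^h}\ra G$ has the form $(a,h)\mapsto g^a\psi(h)$, where $\psi$ takes values in $\Cent(g)$. Therefore $\partial_w(\alpha_G)=\psi^*\partial_g(\alpha_G)=0$.
\end{proof}

\begin{coro}
Let $X$ be a smooth projective variety over $\bar{\Q}$ with good reduction at all places not dividing $\ell$. Then every class in the image of $\rH^i_{et}(X)$, $i\ge2$, is induced from $V/G$ for some finite $\ell$-group $G$. In particular, this holds for all Brauer classes on $X$ killed by $N$.
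\end{coro}

\begin{proof}
Let $\nu$ be a valuation of $K$ of residue characteristic $\neq\ell$. The ring $\oo=\oo_\nu\cap\bar{\Q}$ is strictly henselian, and $X$ has a smooth proper model over $\oo$. By smooth and proper base change, the class extends to this model. By properness, it extends to $\oo_\nu$. Apply Lemma~\ref{lemm:basic}(3) and Theorem~B(1).
\end{proof}

\section{Bad reduction}
\label{sect:bad}

For groups of nilpotency class two, valuations of residue characteristic $\ell$ give a further obstruction.

\begin{prop}
\label{prop:class-two}
Let $G$ be a finite $\ell$-group such that $[G,G]$ is central, let $V$ be a faithful representation, and let $L=k(V)^G$. Then
$$
\rH^2_{nr}(L/k)=\rH^2_{nr}(L/\Z).
$$
\end{prop}

\begin{proof}
Regard $\rH^2(L)$ as a subgroup of
$$
\rH^2(L,\Q_\ell/\Z_\ell)=\rK^M_2(L)\otimes\Q_\ell/\Z_\ell.
$$
Let $G^a=G/[G,G]$ and $\mathcal R=\Ker(\wedge^2G^a\ra[G,G])$. Identify $\rH^2(G^a,\Q_\ell/\Z_\ell)$ with $\Hom(\wedge^2G^a,\Q_\ell/\Z_\ell)$. The forms which vanish on $\mathcal R$ inflate to zero on $G$. By Bogomolov's theorem \cite[Theorem 3.1 and Lemma 5.1]{bog87}, each $\theta\in\rH^2_{nr}(L/k)$ is the image of a form $\omega$ which vanishes on all decomposable elements of $\mathcal R$.

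Suppose that $\theta$ is ramified at a valuation $\nu$. By \eqref{eqn:structure} and \eqref{eqn:lift}, there are characters $\sigma,\tau:L^\times\ra\Z_\ell$, with $\sigma(\oo_\nu^\times)=0$ and $\tau(1+\mm_\nu)=0$, such that $\sigma\wedge\tau$ does not vanish on $\theta$. Here we use that such characters form a C-pair, and so define a homomorphism
$$
\phi:\rK^M_2(L)\otimes\Q_\ell/\Z_\ell\ra\Q_\ell/\Z_\ell.
$$
By Kummer theory, $\sigma$ and $\tau$ are elements of the abelianization of $\G_L$. Let $a,b$ be their images in $G^a$. For every form $\omega'$, the value of $\phi$ on the image of $\omega'$ is $\omega'(a\wedge b)$. It suffices to check this for cup-products of two characters, where it is the definition. Applying this to the forms vanishing on $\mathcal R$, we get $a\wedge b\in\mathcal R$. Then $\phi(\theta)=\omega(a\wedge b)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
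Let a finite abelian $\ell$-group $A$ act on $\P=\prod_j\P(V_j)$ through its factors. We may assume that the action is faithful. It lifts to a faithful linear action of a finite $\ell$-group $G$, a central extension of $A$, on $V=\bigoplus V_j$. The map $V/G\dashrightarrow\P/A$ is generically a torsor under a split torus, so that $k(V)^G$ is purely transcendental over $k(\P)^A$ (compare \cite[Section 2]{bt}).

For $i=2$, Proposition~\ref{prop:class-two} and Lemma~\ref{lemm:basic}(1) show that unramified classes of $k(\P)^A$ are unramified at all valuations. In positive characteristic no valuation has residue characteristic $\ell$, and the same conclusion follows for all $i$ from Proposition~\ref{prop:nec}. It remains to apply Lemma~\ref{lemm:special}.
\end{proof}

\begin{exam}
\label{exam:bad}
Let $k=\bar{\Q}$, let $q$ be a prime, and put $m=4n+1$ and $\lambda=q^m$. Consider the curve
$$
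C:\quad y^N(x-\lambda)=x(1-x),
$$
the field $K=k(C\times C)$, and the class $\alpha=\{x_1,x_2\}\in\rH^2(K)$.

If $\nu(q)=0$, then $\nu(x_j)$ is either $0$ or $N\nu(y_j)$. Hence $\alpha\in\rH^2_{nr}(K/\Z[1/q])$.

On the other hand, extend a $q$-adic valuation of $k$, with $\nu(q)=1$, to a real valuation of $k(x_1,x_2)$, such that $\nu(x_1),\nu(x_2)$ are close to $m/2$ and $1,\nu(x_1),\nu(x_2)$ are linearly independent over $\Q$. Then
$$
y_j^N=\frac{1-x_j}{1-\lambda/x_j}=1+\varepsilon_j,\qquad\nu(\varepsilon_j)>2n\ge2\nu(N).
$$
By Hensel's lemma, $K$ embeds into the henselization. So $\nu$ extends to $K$ with value group $\Q\oplus\Z\nu(x_1)\oplus\Z\nu(x_2)$, and $\alpha$ is ramified at $\nu$, by \eqref{eqn:structure}. We conclude:
\begin{itemize}
\item If $q\ne\ell$, then $\alpha$ is not induced from $V/G$ for any finite group $G$.
\item If $q=\ell$, then $\alpha$ is induced from $V/G$ for some finite $\ell$-group $G$, but for none of nilpotency class at most two.
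\item In both cases, $\alpha$ is induced from an abelian quotient of a power of the rational variety $Z_q$, by Theorem~\ref{thm:main} and the proof of Theorem~A.
\end{itemize}
\end{exam}

\begin{thebibliography}{99}

\bibitem{aej}
J.~Kr. Arason, R.~Elman, and B.~Jacob,
\emph{Rigid elements, valuations, and realization of Witt rings},
J. Algebra \textbf{110} (1987), 449--467.

\bibitem{bog87}
F.~Bogomolov,
\emph{The Brauer group of quotient spaces of linear representations},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

\bibitem{bog-stable}
F.~Bogomolov,
\emph{Stable cohomology of groups and algebraic varieties},
Mat. Sb. \textbf{183} (1992), no.~5, 3--28.

\bibitem{bt-commute}
F.~Bogomolov and Yu.~Tschinkel,
\emph{Commuting elements in Galois groups of function fields},
in: Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 75--120.

\bibitem{bt}
F.~Bogomolov and Yu.~Tschinkel,
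\emph{Universal spaces for unramified Galois cohomology},
arXiv:1408.0392.

\bibitem{ct}
J.-L. Colliot-Th\'el\`ene,
\emph{Birational invariants, purity and the Gersten conjecture},
Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem{cto}
J.-L. Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford},
Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{efrat}
I.~Efrat,
\emph{Quotients of Milnor $K$-rings, orderings, and valuations},
Pacific J. Math. \textbf{226} (2006), 259--275.

\bibitem{ek}
A.~J. Engler and J.~Koenigsmann,
\emph{Abelian subgroups of pro-$p$ Galois groups},
Trans. Amer. Math. Soc. \textbf{350} (1998), 2473--2485.

\bibitem{en}
A.~J. Engler and J.~B. Nogueira,
\emph{Maximal abelian normal subgroups of Galois pro-$2$-groups},
J. Algebra \textbf{166} (1994), 481--505.

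\bibitem{ep}
A.~J. Engler and A.~Prestel,
\emph{Valued fields}, Springer, 2005.

\bibitem{it}
L.~Illusie and M.~Temkin,
\emph{Expos\'e X. Gabber's modification theorem (log smooth case)},
Ast\'erisque \textbf{363--364} (2014), 167--212.

\bibitem{peyre}
E.~Peyre,
\emph{Unramified cohomology of degree $3$ and Noether's problem},
Invent. Math. \textbf{171} (2008), 191--225.

\bibitem{topaz}
A.~Topaz,
\emph{Commuting-liftable subgroups of Galois groups II},
J. Reine Angew. Math. \textbf{730} (2017), 65--133; numbering as in arXiv:1208.0583.

\bibitem{voe}
V.~Voevodsky,
\emph{On motivic cohomology with $\Z/l$-coefficients},
Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem{wadsworth}
A.~R. Wadsworth,
\emph{$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings},
Pacific J. Math. \textbf{105} (1983), 473--496.

\bibitem{ware}
R.~Ware,
\emph{Valuation rings and rigid elements in fields},
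Canad. J. Math. \textbf{33} (1981), 1338--1355.

\end{thebibliography}

\end{document}
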